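# A short proof of the adaptation bounds for confidence bands under self-similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong showed that a confidence band that adapts over $\varepsilon$-self-similar Hölder classes must pay a factor $\varepsilon^{-1/(2\gamma+1)}$ in width, and that this factor is attainable. We give a short proof of both statements under his hypotheses. For the upper bound, we estimate the bias by raising the distance between two kernel estimators to a power slightly above one. This avoids estimating the smoothness. For the lower bounds, we perturb a self-similar function by small self-similar functions. One construction then handles both an unknown Hölder constant and an unknown Hölder exponent.

## 1. Setting and theorems

We observe $dY=f\,dx+\sigma_n\,dW$ on $[-\delta,1+\delta]$, where $\delta>0$, $W$ is a Brownian motion and $\sigma_n=\sigma/\sqrt n<1$. Throughout, $\|\cdot\|$ is the supremum norm on $[0,1]$.

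For $\gamma,B>0$ and $p=\lceil\gamma\rceil-1$, the Hölder class $H(\gamma,B)$ consists of the functions $f:\mathbb R\to\mathbb R$ with
$$|f^{(p)}(x)-f^{(p)}(y)|\le B|x-y|^{\gamma-p}\qquad\text{for all }x,y\in\mathbb R.$$

Let $K:\mathbb R^2\to\mathbb R$ be a kernel such that each $K(t,\cdot)$ has bounded variation. We use two conditions.

**(K1)** For some integer $L\ge1$, $K(t,x)=0$ whenever $|t-x|>L$. Also, $K(t+k,x+k)=K(t,x)$ for all $k\in\mathbb Z$.

**(K2)** For some $Q,\tau>0$ and all $s,t\in[0,1]$, we have $\int K(t,x)^2dx\le Q$ and $\int (K(s,x)-K(t,x))^2dx\le Q|s-t|^\tau$.

Put $K_j(t,x)=2^jK(2^jt,2^jx)$ and
$$\hat f_j(t)=\int K_j(t,x)\,dY(x),\qquad K_jf(t)=\int K_j(t,x)f(x)\,dx,\qquad \operatorname{bias}_j(f)=\|K_jf-f\|.$$
Given a starting level $\ell$, the self-similar class is
$$S(\gamma,B,\varepsilon)=\{f\in H(\gamma,B):\ \operatorname{bias}_j(f)\ge\varepsilon B2^{-j\gamma}\text{ for all integers }j\ge\ell\}.$$

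A *band* $C$ is a family of data-dependent intervals $C(x)$, $x\in[0,1]$. It *covers* $f$ if $f(x)\in C(x)$ for all $x\in[0,1]$. Its width $|C|$ is the supremum of the lengths of its intervals. It is *honest* on $\mathcal F$ if $P_f(C\text{ covers }f)\ge1-\alpha$ for all $f\in\mathcal F$. Fix $0<2\alpha<\beta<1$ and define
$$R_n^*(\mathcal G,\mathcal F)=\inf_{C\text{ honest on }\mathcal F}\ \sup_{g\in\mathcal G}\ \big(\beta\text{-quantile of }|C|\text{ under }P_g\big).$$
Finally, write
$$\lambda=\sigma_n\sqrt{\log(1/\sigma_n)},\qquad r_n(\gamma,A)=A^{1/(2\gamma+1)}\lambda^{2\gamma/(2\gamma+1)}.$$

**Theorem 1 (lower bounds).** *Assume (K1) and fix $\overline\gamma>0$. There are an integer $j_0$ and constants $\eta,c_*>0$, depending only on $K$ and $\overline\gamma$, with the following property. Let $\ell\ge j_0$, $0<\gamma\le\overline\gamma$, $B>0$ and $0<\varepsilon\le\varepsilon'\le\eta$. Then each bound below holds for all sufficiently large $n$.*

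*(a) If $0<\underline B\le B\le\overline B$, then*
$$R_n^*\Big(S(\gamma,B,\varepsilon'),\bigcup_{B'\in[\underline B,\overline B]}S(\gamma,B',\varepsilon)\Big)\ge c_*\,r_n\big(\gamma,\min\{B/\varepsilon,\overline B\}\big).$$

*(b) If $0<\underline\gamma<\gamma$, then*
$$R_n^*\Big(S(\gamma,B,\varepsilon'),\bigcup_{\gamma'\in[\underline\gamma,\overline\gamma]}S(\gamma',B,\varepsilon)\Big)\ge c_*\,r_n(\gamma,B/\varepsilon).$$

*(c) If $B\le\overline B$ and $0<b\le\eta B$, then*
$$R_n^*\big(S(\gamma,B,b/B),\,S(\gamma,\overline B,b/\overline B)\big)\ge c_*\,r_n(\gamma,\overline B).$$

**Theorem 2 (upper bound).** *Assume (K1) and (K2). Fix $\ell$, $\varepsilon>0$ and $\mathcal T=[\underline\gamma,\overline\gamma]\times[\underline B,\overline B]\subset(0,\infty)^2$. Suppose that for some $\tilde C>0$,*
$$\operatorname{bias}_j(f)\le\tilde CB2^{-j\gamma}\qquad\text{for all }(\gamma,B)\in\mathcal T,\ f\in H(\gamma,B),\ j\ge\ell.$$
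*Then there are bands $C_n$, an integer $n_0$, and a constant $C^*$ depending only on $K$ and $\tilde C$, such that*
$$P_f\big(C_n\text{ covers }f\ \text{ and }\ |C_n|\le C^*r_n(\gamma,B/\varepsilon)\big)\ge1-4\sigma_n$$
*for all $n\ge n_0$, $(\gamma,B)\in\mathcal T$ and $f\in S(\gamma,B,\varepsilon)$. Coverage alone holds with probability at least $1-4\sigma_n$ for every $n$.*

These statements contain all four main theorems of Armstrong [1]. In the numbering of the arXiv version, parts (a), (b) and (c) give his Theorems 2.1, 2.2 and 2.4: take $\overline\gamma=\gamma$ in (a) and (c), and $B=1$ in (b). Theorem 2 gives his Theorem 2.3.

## 2. Previous work and what is new

Low [8] showed that honest confidence intervals cannot adapt over Hölder classes. Giné and Nickl [5], following Picard and Tribouley [10], recovered adaptation for bands by imposing self-similarity. Bull [2] and Chernozhukov, Chetverikov and Kato [3] attained the exact rate in $n$, Bull under a weaker self-similarity condition.

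Armstrong [1] determined the dependence on $\varepsilon$, and we know of no other proof of his bounds. His proof uses twelve lemmas and an auxiliary theorem. It also imports a testing argument of Lepski and Tsybakov and a Gaussian tail bound of Piterbarg.

The theorems are Armstrong's, apart from small refinements. What is new here is the proof, which rests on two observations.

1. **The exponent need not be estimated.** The band in [1] constructs a confidence interval for $\gamma$, inserts it into a bias bound, and minimizes over three resolution levels. The purpose is to transfer information about the bias from a coarse level $j-m$ to a fine level $j$. The identity
$$\big(2^{-(j-m)\gamma}\big)^{j/(j-m)}=2^{-j\gamma}$$
makes this transfer for all $\gamma$ at once. A stopping rule with one fixed lag $m$ therefore suffices.

2. **The perturbations can supply their own self-similarity.** For an unknown exponent, [1] uses ordinary bumps as perturbations. This requires a second baseline function, a proof that the two baselines are $o(\sigma_n)$ apart in $L^2$, a lemma transferring tests between them, and a finely tuned sequence of exponents. We make each perturbation self-similar instead. The baseline then supplies the required bias at coarse levels and the perturbation supplies it at fine levels, so those steps disappear.

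Several ingredients are borrowed. Sums of disjoint dyadic bumps, the shift of the exponent by order $1/\log n$, and the two-level bias estimate appear in [1]. Selecting a level by comparing estimators goes back to Lepski [7]. Lemma 3 is the classical reduction to testing, as in [6, 8, 12]. Lower bounds for estimation over self-similar classes appear in [2, 9].

We use three short lemmas, all proved below. Apart from the likelihood-ratio formula for white noise, the only outside input is the following standard fact.

**Gaussian fact.** Let $Z$ be a centred Gaussian process on $[0,1]$ with $E(Z(s)-Z(t))^2\le Q|s-t|^\tau$ for some $Q,\tau>0$. Then $Z$ has a continuous version (Kolmogorov's criterion [11, Ch. I]). This version satisfies $E\exp(\zeta\|Z\|^2)<\infty$ for some $\zeta>0$ (Fernique [4]).

### The balancing level

Both proofs use the least integer $J=J_n(\gamma,A)$ such that $A2^{-J\gamma}\le\lambda2^{J/2}$. At the real number $t=\frac{2}{2\gamma+1}\log_2(A/\lambda)$, both $A2^{-t\gamma}$ and $\lambda2^{t/2}$ equal $r_n(\gamma,A)$. Hence $J=\lceil t\rceil$, and
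$$2^{-\gamma}r_n(\gamma,A)\le A2^{-J\gamma}\le\lambda2^{J/2}\le\sqrt2\,r_n(\gamma,A),\tag{1}$$
$$2^J=\sigma_n^{-2/(2\gamma+1)+o(1)}.\tag{2}$$
Relation (2) is uniform over $\gamma>0$ and over any range of $A$ on which $\sup|\log A|=o(\log n)$. We also use that the ratio $r_n(\gamma,sA)/r_n(\gamma,A)=s^{1/(2\gamma+1)}$ lies between $1$ and $s$.

## 3. Proof of Theorem 2

Let $j_1$ be the least integer with $j_1\ge\max\{\ell,1\}$ and $L2^{-j_1}\le\delta$. For $j\ge j_1$, the estimator $\hat f_j$ on $[0,1]$ uses only observed data. Put $\mathcal J=\{j\ge j_1:2^j\le\sigma_n^{-2}\}$.

**Lemma 1.** *There is $\kappa>0$, depending only on $K$, such that for $c_j=\kappa\lambda2^{j/2}$ and every continuous $f$, the event*
$$\mathcal E=\{\|\hat f_j-K_jf\|\le c_j\text{ for all }j\in\mathcal J\}$$
*has $P_f$-probability at least $1-4\sigma_n$.*

*Proof.* By (K2), the Gaussian fact applies to $Z(s)=\int K(s,x)\,dW(x)$, where $W$ is taken on all of $\mathbb R$. We use continuous versions throughout. By dominated convergence, we can choose $\kappa$ with $E\exp(3\|Z\|^2/\kappa^2)\le2$.

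By (K1) and Brownian scaling, the process $(\hat f_j-K_jf)(2^{-j}(k+s))$, $s\in[0,1]$, has the law of $\sigma_n2^{j/2}Z$ for each integer $0\le k<2^j$. By Markov's inequality, its supremum norm exceeds $c_j$ with probability at most $2\sigma_n^3$. There are at most $2\sigma_n^{-2}$ pairs $(j,k)$ with $j\in\mathcal J$, and a union bound finishes the proof. ∎

**The band.** Put $\theta=\varepsilon/\tilde C$. We may assume $\theta\le1$, since otherwise the classes are empty. Let $a=\varepsilon\underline B/2$, and let $m$ be the least integer with $2^{(m-1)\underline\gamma}\ge24/\theta$. For each $j$ such that $j$ and $j-m$ both lie in $\mathcal J$, define
$$T_j=\|\hat f_j-\hat f_{j-m}\|,\qquad \Phi_j(t)=a\,(t/a)^{j/(j-m)}\quad(t\ge0).$$
Let $\hat\jmath$ be the first such $j$ that satisfies
$$\Phi_j(T_j)\le\theta c_j/2,\tag{3}$$
and set
$$C_n(x)=\big[\hat f_{\hat\jmath}(x)-2c_{\hat\jmath},\ \hat f_{\hat\jmath}(x)+2c_{\hat\jmath}\big].$$
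If no level satisfies (3), set $C_n(x)=\mathbb R$.

Fix $(\gamma,B)\in\mathcal T$ and $f\in S(\gamma,B,\varepsilon)$, and work on $\mathcal E$. The rest of the argument is deterministic. Write $U=\tilde CB$ and $u_j=U2^{-j\gamma}$, so that $\theta u_j\le\operatorname{bias}_j(f)\le u_j$ for $j\ge\ell$. The triangle inequality and the choice of $m$ give, respectively,
$$|T_j-\operatorname{bias}_{j-m}(f)|\le u_j+2c_j,\qquad u_j\le u_{j-1}\le\theta u_{j-m}/24.\tag{4}$$
The function $\Phi_j$ is increasing, and direct substitution gives
$$\Phi_j(s\,u_{j-m})=(sU/a)^{m/(j-m)}\,s\,u_j\qquad(s>0).\tag{5}$$

**Coverage.** Suppose that $u_j>c_j$. By (4),
$$T_j\ge\theta u_{j-m}-3u_j\ge\theta u_{j-m}/2.$$
Apply (5) with $s=\theta/2$. Since $\theta U/2=\varepsilon B/2\ge a$, we get $\Phi_j(T_j)\ge\theta u_j/2>\theta c_j/2$, so (3) fails.

Thus either $C_n\equiv\mathbb R$, or $u_{\hat\jmath}\le c_{\hat\jmath}$ and hence $\|\hat f_{\hat\jmath}-f\|\le2c_{\hat\jmath}$. In both cases $C_n$ covers $f$.

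**Width.** Let $J$ be the least integer with $u_J\le\theta c_J/8$. That is, $J=J_n(\gamma,A)$ with $A=8\tilde C^2B/(\kappa\varepsilon)$. On $\mathcal T$, the exponent $2/(2\gamma+1)$ stays in a compact subset of $(0,2)$ and $2U/a$ is bounded. So (2) gives an $n_0$, independent of $(\gamma,B)\in\mathcal T$, such that for $n\ge n_0$,
$$J\in\mathcal J,\qquad J-m\in\mathcal J,\qquad(2U/a)^{m/(J-m)}\le2.\tag{6}$$
Minimality of $J$ gives $c_J=\sqrt2\,c_{J-1}<8\sqrt2\,u_{J-1}/\theta$. As $1+16\sqrt2<24$, it follows from (4) that
$$u_J+2c_J\le24u_{J-1}/\theta\le u_{J-m},\qquad\text{and so}\qquad T_J\le2u_{J-m}.$$
Now (5) with $s=2$, together with (6), gives $\Phi_J(T_J)\le4u_J\le\theta c_J/2$. Hence $\hat\jmath$ exists and $\hat\jmath\le J$. By (1),
$$|C_n|\le4c_J\le4\sqrt2\,\kappa\,r_n(\gamma,A)\le6\max\{\kappa,8\tilde C^2\}\;r_n(\gamma,B/\varepsilon).$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 1

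The function $K(0,\cdot)$ has bounded variation, so it is bounded. A sufficiently narrow $C^\infty$ bump $\psi$, supported in $[-\frac14,\frac14]$, therefore satisfies
$$0\le\psi\le1=\psi(0),\qquad\int|K(0,u)|\,\psi(u)\,du\le\tfrac12.$$
Fix such a $\psi$ and put
$$D=\overline\gamma+4\max_{0\le i\le\lceil\overline\gamma\rceil}\sup_{\mathbb R}|\psi^{(i)}|,\qquad\eta=\frac1{4D},\qquad j_0=\lceil\log_2(10L)\rceil,\qquad c_*=2^{1-\overline\gamma}\eta^2.$$
For $0<\gamma\le\overline\gamma$, an integer $J\ge0$ and a point $z\in2^{-J}\mathbb Z$, define
$$w_{\gamma,J,z}(x)=\sum_{j\ge J}2^{-j\gamma}\,\psi\big(2^j(x-x_j)\big),\qquad x_j=z+4L2^{-j}.$$

**Lemma 2.** *Let $w=w_{\gamma,J,z}$ and $I=(z,\,z+5L2^{-J}]$.*

*(i) The function $w$ vanishes outside $I$, has maximum $2^{-J\gamma}$, and satisfies $\int w^2\le2^{-J(2\gamma+1)}$.*

*(ii) We have $w\in H(s,D)$ for every $0<s\le\gamma$.*

*(iii) If $I\subset[0,1]$ and $f=\mu w$ on $I$ with $\mu>0$, then $\operatorname{bias}_j(f)\ge\frac\mu2\,2^{-j\gamma}$ for all $j\ge J$.*

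*Proof.* The windows
$$I_j=x_j+2^{-j}[-L,L]=z+2^{-j}[3L,5L],\qquad j\ge J,$$
lie in $I$ and are pairwise disjoint, because $5/2<3$. The $j$th term of $w$ is supported in $I_j$, on a set of length at most $2^{-j-1}$. These lengths sum to at most $2^{-J}$, which gives (i).

For (ii), let $p=\lceil s\rceil-1$. Since $p<\gamma$, the series and its first $p$ termwise derivatives converge uniformly. By the choice of $D$,
$$|\psi^{(p)}(x)-\psi^{(p)}(y)|\le\tfrac D2\min\{1,|x-y|\}\le\tfrac D2|x-y|^{s-p}.$$
By scaling, the $j$th term lies in $H(s,2^{-j(\gamma-s)}D/2)\subset H(s,D/2)$. For given $x$ and $y$, at most two terms contribute to $w^{(p)}(x)-w^{(p)}(y)$. This proves (ii).

For (iii), note that $2^jx_j$ is an integer and that $K_jf(x_j)$ depends only on the values of $f$ on $I_j$. By (K1),
$$f(x_j)-K_jf(x_j)=\mu2^{-j\gamma}\Big(1-\int K(0,u)\psi(u)\,du\Big)\ge\tfrac\mu2\,2^{-j\gamma}.\qquad∎$$

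**Lemma 3.** *Let $h_1,\dots,h_M$ vanish outside pairwise disjoint subintervals of $[0,1]$. Suppose that each $h_k$ attains the value $\rho>0$ and that $\int h_k^2\le\sigma_n^2v$, where $e^v/M<(\beta-2\alpha)^2$. If $g\in\mathcal G\cap\mathcal F$ and $g+h_k\in\mathcal F$ for all $k$, then $R_n^*(\mathcal G,\mathcal F)\ge\rho$.*

*Proof.* Under $P_g$, the likelihood ratios
$$\frac{dP_{g+h_k}}{dP_g}=\exp\Big(\sigma_n^{-1}\int h_k\,dW-\tfrac12\sigma_n^{-2}\int h_k^2\Big)$$
are independent, with mean $1$ and variance at most $e^v$. Their average $\Lambda$ therefore satisfies $E_g|\Lambda-1|\le(e^v/M)^{1/2}<\beta-2\alpha$.

Let $C$ be honest on $\mathcal F$, and let $V$ be the event that $C$ covers at least one $g+h_k$. Then
$$E_g[\Lambda\mathbf 1_V]=\frac1M\sum_kP_{g+h_k}(V)\ge1-\alpha,$$
so $P_g(V)>1-\beta+\alpha$. Thus, with $P_g$-probability greater than $1-\beta$, the band covers both $g$ and some $g+h_k$, which forces $|C|\ge\rho$. The $\beta$-quantile of $|C|$ under $P_g$ is therefore at least $\rho$. ∎

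**Parameters.** We prove (a), (b) and (c) together. In case (c), set $\varepsilon'=b/B$ and $\varepsilon=b/\overline B$, so that again $\varepsilon\le\varepsilon'\le\eta$. Choose $A$ from the table, put $J=J_n(\gamma,A)$, and then choose $B'$ and $\gamma'$.

| Case | $A$ | $B'$ | $\gamma'$ |
|---|---|---|---|
| (a) | $\min\{\eta B/\varepsilon,\overline B\}$ | $A$ | $\gamma$ |
| (b) | $\eta B/\varepsilon$ | $B$ | $\gamma-J^{-1}\log_2(\eta/\varepsilon)$ |
| (c) | $\overline B$ | $\overline B$ | $\gamma$ |

By (2), $J\to\infty$. Take $n$ so large that $J\ge j_0$ and, in case (b), $\gamma'\ge\underline\gamma$. In every case,
$$0<\gamma'\le\gamma,\qquad B'\ge B,\qquad\varepsilon A\le\eta B,\qquad B'2^{-J\gamma'}=A2^{-J\gamma}.\tag{7}$$
Let $\mathcal G$ and $\mathcal F$ be the two arguments of $R_n^*$ in the bound to be proved. Then $\mathcal G=S(\gamma,B,\varepsilon')\subset\mathcal F$ and $S(\gamma',B',\varepsilon)\subset\mathcal F$.

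**The functions.** Let $M=2^{J-j_0}$, and for $1\le k\le M$ let $z_k=\frac12+5L(k-1)2^{-J}$. Define
$$g=2\eta B\,w_{\gamma,j_0,0},\qquad h_k=2\eta B'\,w_{\gamma',J,z_k}.$$
Since $5L2^{-j_0}\le\frac12$, the intervals $I$ of these $M+1$ functions are pairwise disjoint and lie in $[0,1]$.

By Lemma 2(ii), $g$ lies in both $H(\gamma,B/2)$ and $H(\gamma',B/2)$, and $h_k\in H(\gamma',B'/2)$. Hence $g+h_k\in H(\gamma',B')$. By Lemma 2(iii), $g\in S(\gamma,B,\eta)\subset\mathcal G$.

Next we check that $g+h_k$ is self-similar. For $j\ge J$, Lemma 2(iii) on the interval of $h_k$ gives
$$\operatorname{bias}_j(g+h_k)\ge\eta B'2^{-j\gamma'}\ge\varepsilon B'2^{-j\gamma'}.$$
For $j_0\le j<J$, Lemma 2(iii) on the interval of $g$, together with (7), gives
$$\operatorname{bias}_j(g+h_k)\ge\eta B2^{-j\gamma}\ge\varepsilon A2^{-j\gamma}=\varepsilon B'2^{-j\gamma'}\,2^{(J-j)(\gamma-\gamma')}\ge\varepsilon B'2^{-j\gamma'}.$$
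So $g+h_k\in S(\gamma',B',\varepsilon)\subset\mathcal F$.

**Conclusion.** By Lemma 2(i), (7) and (1), each $h_k$ has maximum $\rho=2\eta A2^{-J\gamma}$, and
$$\int h_k^2\le\rho^22^{-J}\le4\eta^2\lambda^2=\sigma_n^2v,\qquad\text{where }v=4\eta^2\log(1/\sigma_n).$$
Since $D\ge\overline\gamma+4$, we have $4\eta^2<2/(2\gamma+1)$. Hence, by (2),
$$e^v/M=\sigma_n^{\,2/(2\gamma+1)-4\eta^2+o(1)}\to0.$$
For large $n$, Lemma 3 and (1) now give
$$R_n^*(\mathcal G,\mathcal F)\ge\rho\ge2^{1-\overline\gamma}\eta\,r_n(\gamma,A)\ge c_*\,r_n(\gamma,A/\eta).$$
Finally, $A/\eta$ is at least $\min\{B/\varepsilon,\overline B\}$ in case (a), equals $B/\varepsilon$ in case (b), and is at least $\overline B$ in case (c). This proves Theorem 1. ∎

## 5. Remarks

**The adaptation penalty.** Assume the hypotheses of both theorems. When $(\gamma,B)$ is known, the optimal width over $S(\gamma,B,\varepsilon)$ is of order $r_n(\gamma,B)$, with constants independent of $\varepsilon$. The lower bound is Theorem 1(a) with $\underline B=\overline B=B$. The upper bound follows from Lemma 1 and (1), using the band $\hat f_J\pm2c_J$ with $J=J_n(\gamma,\tilde CB/\kappa)$. Theorems 1(b) and 2 therefore show that, for $\gamma>\underline\gamma$, adaptation over $\mathcal T$ costs a factor of exact order $\varepsilon^{-1/(2\gamma+1)}$.

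**Finite samples.** The coverage argument uses only the event $\mathcal E$ and the monotonicity of $c_j$. The probability of $\mathcal E$ does not depend on $f$. So, like the band in [1], our band can be made honest at any given $n$ and $\alpha$ by the choice of $\kappa$. It also uses the Hölder condition only through the upper bound on the bias.

**Varying parameters.** Armstrong [1, §2.4] notes that his arguments do not formally cover $\varepsilon=\varepsilon_n\to0$. The proofs above do.

- The proof of Theorem 1 uses large $n$ only through (2) and the convergence $\gamma'\to\gamma$. Both hold if $\log(1/\varepsilon_n)=o(\log n)$.
- The proof of Theorem 2 uses large $n$ only in (6). Both $m$ and $\log(2U/a)$ are $O(\log(1/\varepsilon_n))$, while $J$ is of order $\log n$. So (6) holds if $\log(1/\varepsilon_n)=o(\sqrt{\log n})$. It continues to hold if the starting level grows, provided $\ell=\ell_n=o(\log n)$.
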